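\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\sz}{\hat\sigma_z}
\newcommand{\Wn}{W_{\rm net}}
\newcommand{\kcl}{k_{\rm cl}}
\newcommand{\etaO}{\eta_{\rm Otto}}

\begin{document}

\title{Squeezing-Assisted Quantum Otto Engine via Measurement and Feedback: Exact Work--Efficiency Limits in the Two-Qubit Quantum Rabi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much cavity squeezing can improve a measurement-cooled quantum Otto engine when every outcome is kept and the record is erased at its Landauer cost. We first solve a feedback cycle of the two-qubit quantum Rabi model to all orders in the squeezing $r$ and in the qubit--cavity coupling. Squeezing raises both its net power and its net efficiency, and the latter can remain a finite distance above the Otto value in the limit cycle. We then obtain the exact work--efficiency boundary for cavity pointer states of squared overlap $1-k$, optimized over all measurements, all adaptive feedback protocols and all couplings to the hot bath, Markovian or not. The net work per cycle never exceeds $(T-T_M)\ln(1+k^{1/\eta_C})$, where $T$ and $T_M$ are the temperatures of the bath and the memory and $\eta_C=1-T_M/T$. For short work strokes, the squeezed Otto cycle reaches the boundary and is optimal among all cavity states with the same photon budget. In this limit it outperforms the best unsqueezed engine with the same timing by a factor $e^{2r/\eta_C}$ in maximum power, and by $e^{2r(1-\eta)/(\eta_C-\eta)}$ at fixed efficiency $\eta$.
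\end{abstract}
\maketitle

\section{Introduction}

A recurring question in quantum thermodynamics is whether a nonclassical resource still helps an engine once it has been paid for~\cite{Vinjanampathy}. Squeezing is the standard test case. Squeezed reservoirs can lift the ratio of work to absorbed energy above thermal bounds~\cite{Rossnagel,Klaers}, but part of what they deliver is itself work~\cite{Niedenzu}. A recent review lists the inclusion of the cost of squeezing as not fully resolved~\cite{Review}.

Rathnakaran and Biswas~\cite{RB} proposed a quantum Otto engine (QOE) in which the squeezing acts on a cavity mode. Their working substance is a two-qubit quantum Rabi model (QRM)~\cite{Grimaudo}, cooled by a measurement of the cavity. They report that squeezing increases the power and raises the efficiency above the Otto value, to which it returns in the limit cycle. Their formulas are perturbative in the squeezing, their cold stroke is post-selected, and the enhancement refers to an efficiency that leaves out the costs of squeezing and measurement. Whether a gain survives these costs, and how large it can be, remained open.

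These questions belong to the theory of information engines~\cite{Sagawa}. Seah {\it et al.}~\cite{Seah} studied a qubit read through a damped oscillator. Kirchberg and Nitzan~\cite{KN} included the measurement time, and Pareto fronts have since been computed for a thermal oscillator measured in its energy basis~\cite{Hagman,Berx}. References~\cite{KN,Hagman,Berx} neglect erasure by placing the memory at zero temperature. Zhou {\it et al.}~\cite{Zhou} included erasure for an unbiased Szilard engine and found a threshold measurement time for positive work. Still and Daimer~\cite{Still} optimized the memories of classical two-temperature engines. More recently, Xiao and Wang~\cite{Xiao} analyzed an Otto information engine with a prescribed measurement error, and Liu {\it et al.}~\cite{Liu} derived power--efficiency relations for Markovian jump feedback, leaving out the cost of the detector. It is also known that squeezing improves longitudinal readout~\cite{Didier} and that a parametric drive enhances light--matter coupling~\cite{Leroux}. To our knowledge, the optimum over all measurements and protocols for a quantum pointer of finite strength, with erasure included, has not been determined.

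Here we find that optimum, together with a finite-time Otto cycle that attains it for weak readout. Erasure changes the scaling of the work. It is no longer linear in the readout strength $k$, but proportional to $k^{1/\eta_C}$. The factor $e^{2r}$ by which squeezing enlarges $k$ is therefore raised to a power greater than one, and this power diverges if the engine is required to approach the Carnot efficiency.

In Sec.~\ref{sec:model} we describe the model and solve its four strokes. Section~\ref{sec:results} gives the performance of the cycle, the limits obeyed by arbitrary protocols, and the gain due to squeezing. Section~\ref{sec:concl} concludes. The derivations are collected in the appendices.

\section{Implementation of the feedback Otto engine}
\label{sec:model}

With identical fields and couplings on both qubits and isotropic $XY$ exchange, the two-qubit QRM leaves the span of $\ket{\pm}\equiv\ket{\pm\pm}$ invariant~\cite{Grimaudo,RB}. In this sector we use ($\hbar=k_B=1$)
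\begin{align}
\hat H(t)&=B(t)\sz+\hat H_c+g(t)(\sz+1)\hat X,\label{eq:H}\\
\hat H_c&=\omega\hat a^\dagger\hat a+\frac{\mu\omega}{2}\bigl(e^{i\phi}\hat a^2+e^{-i\phi}\hat a^{\dagger2}\bigr),
\end{align}
where $\hat X=\hat a+\hat a^\dagger$ and $\sz\ket{\pm}=\pm\ket{\pm}$. We write $\mu=\tanh2r$. The ground state $\ket{\xi}$ of $\hat H_c$ is then a squeezed vacuum with $\sinh^2r$ photons, and the level spacing is $\Omega=\omega/\cosh2r$ (Appendix~\ref{app:eig}).

Our engine differs from that of Ref.~\cite{RB} in three ways. The coupling is switched on for one stroke only, together with a classical drive $g(t)\hat X$ that cancels the force exerted by the state $\ket{-}$. The cavity is lossless, so that only the qubits touch the hot bath. Finally, feedback replaces post-selection, and the record is erased at a temperature $0<T_M<T$.

\paragraph*{The work strokes alone give the Otto value.}
Both Eq.~\eqref{eq:H} and the Hamiltonian of Ref.~\cite{RB} commute with $\sz$. Let $z_A$ and $z_C$ be the values of $\langle\sz\rangle$ before and after the hot stroke. With work and heat defined through $B(t)\sz$, as in Ref.~\cite{RB}, the ramps between $B_L$ and $B_H$ deliver $(B_H-B_L)(z_C-z_A)$, while the heat is $B_H(z_C-z_A)$. Their ratio is
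\begin{equation}
\etaO=1-B_L/B_H
\end{equation}
in every cycle, for any squeezing and any bath. The larger values reported in Ref.~\cite{RB} therefore cannot follow from these definitions. In our cycle the excess is extracted during the cold stroke.

\subsection{Dynamics of the Four Strokes}

The cycle starts with the cavity in $\ket{\xi}$ and the qubits in a diagonal state with excited population $p_A$. We denote by $W_i$ the mean work done on the qubits and the cavity.

\subsubsection{Expansion Stroke $A\to B$}
The field rises from $B_L$ to $B_H$ in a time $\tau$, with $g=0$. The state is unchanged, and $W_1=(B_H-B_L)(2p_A-1)$.

\subsubsection{Hot Isochoric Stroke $B\to C$}
The qubits are weakly coupled to the bath for a time $t_h$. We adopt the relaxation law of Ref.~\cite{RB},
\begin{equation}
p_C=\lambda p_A+(1-\lambda)p_H,\qquad p_H=\frac{1}{1+e^{2B_H/T}},
\label{eq:hot}
\end{equation}
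where $\lambda=e^{-\Phi(t_h)}$ contains the integrated relaxation rate. We treat $\lambda\in[0,1)$ as a fixed parameter. The heat absorbed is $Q_H=2B_H(p_C-p_A)$.

\subsubsection{Compression Stroke $C\to D$}
The field returns to $B_L$ in a time $\tau$, now with $g(t)=g$. If the qubits are in $\ket{-}$, the cavity remains in $\ket{\xi}$. If they are in $\ket{+}$, it evolves into a coherent state $\ket{\delta}$ of the normal mode of $\hat H_c$. The displacement is largest at $\phi=\pi$, which we choose from now on. Appendix~\ref{app:eig} then gives
\begin{equation}
|\delta|^2=4g^2\tau^2G,\qquad G=e^{2r}\sinc^2(\Omega\tau/2),
\label{eq:G}
\end{equation}
with $\sinc u=(\sin u)/u$. The strength of this readout is
\begin{equation}
k=1-|\langle\xi|\delta\rangle|^2=1-e^{-4g^2\tau^2G}.
\label{eq:k}
\end{equation}
Including the switching of $g$, the work is $W_2=-(B_H-B_L)(2p_C-1)+p_C\Omega|\delta|^2$.

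\subsubsection{Cold Stroke via Measurement and Feedback $D\to A'$}
We measure $\{\hat\Pi,1-\hat\Pi\}$ with $\hat\Pi=\ket{\xi}\!\bra{\xi}$, and call the second outcome a click. This is Kennedy's nulling receiver~\cite{Kennedy} in nondemolition form~\cite{Oi}. It commutes with the Hamiltonian and supplies no energy. As in Ref.~\cite{RB}, the stroke is taken to be instantaneous.

Without a click, the cavity is left in $\ket{\xi}$ and nothing is done. A click has probability $q=kp_C$. It leaves the qubits in $\ket{+}$ and the cavity in the known pure state $(1-\hat\Pi)\ket{\delta}/\sqrt k$, of excitation energy $\Omega|\delta|^2/k$. We then flip the qubits and return the cavity to $\ket{\xi}$ by a fixed unitary. Thus
\begin{equation}
W_3=-q\bigl(2B_L+\Omega|\delta|^2/k\bigr),\quad p_{A'}=(1-k)p_C.
\label{eq:cold}
\end{equation}
The squeezed state is restored in every cycle. Measuring and resetting the memory costs $T_Mh(q)$, where $h(q)=-q\ln q-(1-q)\ln(1-q)$ (Appendix~\ref{app:cost}).

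\section{Analytical results}
\label{sec:results}

We will often use the entropy per click, $\Lambda(u)=h(u)/u$. It is decreasing, since $\Lambda'(u)=\ln(1-u)/u^2$, and it obeys
\begin{equation}
1-u-\ln u\le\Lambda(u)\le1-\ln u.
\label{eq:Lambda}
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to one.

\subsection{Power and Efficiency under Cavity Squeezing}

By Eqs.~\eqref{eq:hot} and \eqref{eq:cold}, the distance of $p_C$ from its fixed point shrinks by the factor $\lambda(1-k)$ in each cycle. In the limit cycle,
\begin{equation}
q=\bar k\,p_H,\qquad \frac1{\bar k}=\frac1k+\frac{\lambda}{1-\lambda},
\end{equation}
and $-(W_1+W_2+W_3)=Q_H=2B_Hq$. The net output and the efficiency $\eta=\Wn/Q_H$ are therefore
\begin{equation}
\Wn=2B_Hq-T_Mh(q),\qquad \eta=1-\frac{T_M\Lambda(q)}{2B_H},
\label{eq:perf}
\end{equation}
and the power is $P=\Wn/(2\tau+t_h)$.

For $\omega\tau\le2\pi$, both factors of $G$ increase with $r$, and so does $q$. Hence $\eta$ increases strictly with squeezing, and so does $P$ wherever it is positive. Moreover,
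\begin{equation}
\eta>\etaO\quad\Longleftrightarrow\quad T_M\Lambda(q)<2B_L.
\end{equation}
The excess persists in the limit cycle. Its source is the feedback flip, which returns $2B_L$ per click, while squeezing lowers the erasure cost per click. Since $\Lambda(q)\ge-\ln p_H>2B_H/T$, we always have $\eta<\eta_C$.

As an example, take $\omega=5$, $g=\omega/2$, $\tau=T=1$ and $B_H=2B_L=1$ from Ref.~\cite{RB}, with $\lambda=0$ and $T_M=0.1$. Equation~\eqref{eq:perf} gives $(\Wn,\eta)\approx(0.15,0.83)$ at $r=0$ and $(0.20,0.85)$ at $r=0.5$, while $\etaO=0.5$ and $\eta_C=0.9$.

\subsection{Multi-Cycle Limits for Arbitrary Protocols}
\label{sec:limits}

To attribute a gain to squeezing, we must exclude that a better protocol achieves it without squeezing. We therefore consider all engines whose cycles consist of the following steps.

(i) The qubits and the bath undergo an arbitrary joint unitary evolution. The bath starts in a Gibbs state, uncorrelated with the qubits, and need never be reset. Strong coupling and memory across cycles are thus allowed.

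(ii) The bath is disconnected. The cavity, prepared in a state uncorrelated with the qubits and the bath, evolves with the qubits for a time $\tau$ under $B(t)\sz+\hat H_c(t)+g(t)\sz\hat X$. Here $|g(t)|\le g$ and $\hat H_c(t)$ is arbitrary.

(iii) An arbitrary measurement with discrete outcomes $y$ is made on the cavity.

Each choice may depend on all earlier outcomes. Let $Q_H$ be the energy lost by the bath and $S_M$ the Shannon entropy of the entire record, both per cycle in the long run. The record may be compressed and is then erased at the cost $T_MS_M$. The cavity draws no heat, and every other energy input counts as work. The first law then gives $\Wn=Q_H-T_MS_M$, less any further losses.

We say that a readout of $s=\pm$ has strength at most $k$ if
\begin{equation}
\sum_y\sqrt{\Pr(y|+)\Pr(y|-)}\ge\sqrt{1-k}.
\label{eq:strength}
\end{equation}
We call an engine \emph{unsqueezed} if its cavity starts in a mixture of coherent states and $\hat H_c(t)$ consists of $\omega(t)\hat a^\dagger\hat a$ and linear drives. This includes thermal meters. We say that it has the \emph{photon budget} $\sinh^2r$ if $\langle\hat a^\dagger\hat a\rangle-|\langle\hat a\rangle|^2\le\sinh^2r$ throughout step (ii) when the qubits are in $\ket{-}$. Non-Gaussian states and nonlinear cavities are allowed within this budget. Appendix~\ref{app:eig} shows that the strengths in the two cases are at most
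\begin{equation}
\kcl=1-e^{-4g^2\tau^2},\quad k_r=\sin^2\min\{2g\tau e^r,\tfrac\pi2\}.
\label{eq:kbounds}
\end{equation}

\paragraph*{Exact boundary.}
Every engine of strength at most $k$ satisfies
\begin{equation}
Q_H/T\le(1-\epsilon)S_M+\Psi(\epsilon,k),\qquad 0\le\epsilon\le1,
\label{eq:main}
\end{equation}
where
\begin{equation}
\Psi(\epsilon,k)=\max_{p,d,f}\bigl[\epsilon h(q)-p\,h(d)-(1-p)h(f)\bigr].
\label{eq:Psi}
\end{equation}
Here $q=pd+(1-p)f$, and the maximum runs over $p,d,f\in[0,1]$ with $\sqrt{df}+\sqrt{(1-d)(1-f)}\ge\sqrt{1-k}$. Conversely, given pure pointer states of squared overlap $1-k$, every pair $(Q_H,S_M)$ with $S_M\ge0$ that obeys Eq.~\eqref{eq:main} can be approached arbitrarily closely. Both statements are proved in Appendix~\ref{app:boundary}.

Setting $\epsilon=\eta_C$ gives the largest net work per cycle,
\begin{equation}
W^*(k)=T\,\Psi(\eta_C,k).
\end{equation}
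A prescribed efficiency $0<\eta<\eta_C$ means $Q_H/T=(1-1/\nu)S_M$, with
\begin{equation}
\nu=\frac{1-\eta}{\eta_C-\eta}.
\end{equation}
Inserting this in Eq.~\eqref{eq:main} gives the largest net work at that efficiency,
\begin{equation}
W^*(\eta,k)=\eta T(\nu-1)\inf_{1/\nu<\epsilon\le1}\frac{\Psi(\epsilon,k)}{\nu\epsilon-1}.
\label{eq:front}
\end{equation}

\paragraph*{Closed forms.}
Let $\kappa=e^{-\Lambda(k)}$, which lies between $k/e$ and $k$. Appendix~\ref{app:closed} shows that, for every $0<k\le1$,
\begin{equation}
\ln\bigl(1+\kappa^{1/\eta_C}\bigr)\le\frac{W^*(k)}{T-T_M}\le\ln\bigl(1+k^{1/\eta_C}\bigr).
\label{eq:closed}
\end{equation}
At $k=1$ both sides reduce to the Szilard--Landauer value $\ln2$. The lower bound is positive for all $k>0$, so the threshold found for an unbiased engine~\cite{Zhou} disappears upon optimization. We also prove that
\begin{align}
W^*(k)&\simeq(T-T_M)(k/e)^{1/\eta_C},\label{eq:asym1}\\
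W^*(\eta,k)&\simeq e\,\eta T(\nu-1)\Lambda(k)\,\kappa^{\nu}.\label{eq:asym2}
\end{align}
Both hold as $k\to0$. The second also holds as $\eta\to\eta_C$ at any fixed $k<1$. For every imperfect pointer, the optimal work thus vanishes exponentially in $1/(\eta_C-\eta)$.

\subsection{Optimality of the Squeezed Otto Engine}

Reaching the boundary at general $k$ uses slow isothermal strokes. For weak readout, the single finite-time isochore of Sec.~\ref{sec:model} is enough. With a suitable $B_H$, that cycle delivers, for every $k$,
\begin{equation}
\Wn\ge(T-T_M)\Bigl(\frac{\bar k}{e}\Bigr)^{1/\eta_C}\Bigl[1-\frac{\bar k^{1/\eta_C-1}}{e-1}\Bigr]
\label{eq:ottolow}
\end{equation}
(Appendix~\ref{app:closed}). Since $\bar k\simeq k$ as $k\to0$, it attains Eq.~\eqref{eq:asym1}. Another choice of $B_H$ attains Eq.~\eqref{eq:asym2} as $k\to0$.

Now let $g\tau\to0$ at fixed $r$, so that $k\simeq G\kcl$ and $k_r\simeq e^{2r}\kcl$. Let $P$ be the optimized power of the squeezed cycle, and let $P_{\rm cl}$ be the limit set by Eq.~\eqref{eq:main} on all unsqueezed engines with the same $g$, $\tau$ and cycle time. Then
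\begin{equation}
\frac{P^{\max}}{P^{\max}_{\rm cl}}\simeq G^{1/\eta_C},\qquad
\frac{P(\eta)}{P_{\rm cl}(\eta)}\simeq G^{(1-\eta)/(\eta_C-\eta)}.
\label{eq:gain}
\end{equation}
By Eq.~\eqref{eq:kbounds}, no cavity state within the same photon budget can exceed these ratios with $G$ replaced by $e^{2r}$. For short strokes, $\Omega\tau\to0$, we have $G\to e^{2r}$. The squeezed Otto cycle is then optimal over cavity states, measurements, feedback protocols and bath couplings at once.

For $G=10$ and $\eta_C=1/2$, the limiting gain is $10^2$ at maximum power and $10^6$ at $\eta=0.4$. A large gain can also be certified at finite coupling. For the same $G$ and $\eta_C$, with $\kcl=0.01$ and $\lambda=0$, Eq.~\eqref{eq:ottolow} gives $\Wn>1.16\times10^{-3}(T-T_M)$. Equation~\eqref{eq:refined} limits every unsqueezed engine to $2.57\times10^{-5}(T-T_M)$, which is smaller by a factor of more than 45.

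The exponent is not an artifact of switching the coupling. Suppose that it acts during the whole cycle time $t_c$, with the bath attached to the qubits. For an unsqueezed cavity measured in any complete basis, Appendix~\ref{app:on} gives
\begin{equation}
\Wn\le(T-T_M)(2gt_c)^{2/\eta_C}[1+o(1)],\quad g\to0.
\label{eq:on}
\end{equation}
Against such engines, the limiting gain is still at least $[G\tau^2/(e\,t_c^2)]^{1/\eta_C}$.

\section{Conclusion and Outlook}
\label{sec:concl}

Cavity squeezing improves a measurement-cooled QOE in the limit cycle, without post-selection, and after the cavity has been restored and the record erased. The squeezed state is not consumed. It acts by making the two pointer states easier to distinguish. We have found the exact work--efficiency boundary for a given distinguishability and shown that a finite-time squeezed Otto cycle reaches it for short strokes.

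The scope of these results should be kept in mind. The gains in Eq.~\eqref{eq:gain} compare small outputs at equal stroke durations. An unsqueezed engine with modulated coupling can reach the same strength by lengthening its readout, although with constant $g$ and $\omega$ it is limited to $|\delta|^2\le16g^2/\omega^2$. Our explicit cycle assumes a lossless cavity, ideal control and weak coupling to the bath. The upper bound~\eqref{eq:main} needs neither of the last two assumptions.

Two problems remain open: the best cavity state when $g\tau e^r$ is of order one, and the boundary in the presence of cavity loss and dark counts.

\section*{Data availability statement}
No data were generated. The quoted numbers are evaluations of the formulas in the text.

\appendix

\section{Eigen-spectrum and readout strength}
\label{app:eig}

\subsection{Exact diagonalization for arbitrary $r$}

Put $\hat a=\hat b\cosh r-e^{-i\phi}\hat b^\dagger\sinh r$. The coefficient of $e^{i\phi}\hat b^2+{\rm h.c.}$ in $\hat H_c$ is $\omega(\mu\cosh2r-\sinh2r)/2=0$, and that of $\hat b^\dagger\hat b$ is $\omega(\cosh2r-\mu\sinh2r)=\Omega$. Hence $\ket{\xi}$ is the vacuum of $\hat b$. Also $\hat X=v\hat b+v^*\hat b^\dagger$, with $v=\cosh r-e^{i\phi}\sinh r$.

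In the branch $\ket{+}$, the cavity Hamiltonian is $\Omega\hat b^\dagger\hat b+2g\hat X$ up to a scalar. It turns the vacuum into a coherent state of amplitude
\begin{equation}
\delta=-\frac{2gv^*}{\Omega}\bigl(1-e^{-i\Omega\tau}\bigr).
\end{equation}
The factor $|v|^2=\cosh2r-\cos\phi\sinh2r$ reaches its maximum $e^{2r}$ at $\phi=\pi$, which gives Eq.~\eqref{eq:G}.

\subsection{Bounds for other cavity states}

For pure or purified pointer states $\ket{\psi_\pm}$, the Cauchy--Schwarz inequality shows that the left side of Eq.~\eqref{eq:strength} is at least $|\langle\psi_+|\psi_-\rangle|$, for any measurement.

In an unsqueezed engine, each initial coherent state remains coherent in both branches. The difference $\gamma$ of the two amplitudes obeys $\dot\gamma=-i\omega(t)\gamma-2ig(t)$. Thus $|\gamma|\le2g\tau$, with equality for $\omega(t)=0$ and $g(t)=g$, and the overlap is $e^{-|\gamma|^2/2}\ge e^{-2g^2\tau^2}$. The left side of Eq.~\eqref{eq:strength} is jointly concave, so the bound extends to mixtures. This gives $\kcl$.

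For a general cavity, let $N=\langle\hat a^\dagger\hat a\rangle-|\langle\hat a\rangle|^2\le\sinh^2r$. The Cauchy--Schwarz inequality gives
\begin{equation}
{\rm Var}\,\hat X\le1+2N+2\sqrt{N(N+1)}\le e^{2r}.
\end{equation}
Let $\hat U_\pm(t)$ be the propagators of the two branches and $\ket{\psi}$ the purified initial state. Up to a phase, $\hat U_+^\dagger\hat U_-\ket{\psi}$ evolves with the generator $-2g(t)\hat U_+^\dagger\hat X\hat U_+$. Its standard deviation is $2|g(t)|$ times that of $\hat X$ in the branch $\ket{-}$, and so is at most $2ge^r$. The angle traversed by a pure state is at most the time integral of this standard deviation~\cite{AA}. Hence $\arccos|\langle\psi_+|\psi_-\rangle|\le2g\tau e^r$, which gives $k_r$.

\section{Derivation of the work--efficiency boundary}
\label{app:boundary}

\subsection{Entropy balance}
\label{app:balance}

This step is a many-cycle form of the Sagawa--Ueda inequality~\cite{Sagawa}. The bath may have any finite number of modes, and the bound does not depend on that number.

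Fix the earlier outcomes, and let $\hat\rho$ be the state of the qubits and the bath before a readout. Put $\hat P_s=\ket{s}\!\bra{s}$, $p_s=\Tr\hat P_s\hat\rho$, $\hat E_y=\sum_s\Pr(y|s)\hat P_s$ and $q_y=\Tr\hat E_y\hat\rho$. Because $\sz$ is conserved, the outcome $y$ multiplies the blocks $\hat P_s\hat\rho\hat P_{s'}$ by the entries of a positive $2\times2$ matrix with diagonal $\Pr(y|s)$. Up to the free evolution of the bath, the resulting state $\hat\rho_y$ is thus $\hat E_y^{1/2}\hat\rho\hat E_y^{1/2}/q_y$ followed by a random rotation about the $z$ axis. The rotation cannot lower the entropy.

The state before the rotation has the same nonzero spectrum as
\begin{equation}
\hat\varrho_y=\frac{\hat\rho^{1/2}\hat E_y\hat\rho^{1/2}}{q_y}=\sum_s\Pr(s|y)\frac{\hat\rho^{1/2}\hat P_s\hat\rho^{1/2}}{p_s}.
\end{equation}
Replacing $\Pr(s|y)$ by $p_s$ gives $\hat\rho=\sum_yq_y\hat\varrho_y$. The monotonicity of the relative entropy $D$~\cite{Lindblad} therefore yields
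\begin{equation}
S(\hat\rho)-\sum_yq_yS(\hat\rho_y)\le\sum_yq_yD(\hat\varrho_y\Vert\hat\rho)\le I(s{:}Y),
\label{eq:reduction}
\end{equation}
where $I$ is the classical mutual information.

Step (i) conserves entropy. After $n$ cycles, the mean entropy of the qubits and the bath has thus fallen by at most $\sum_mI_m$, where $I_m=I(s_m{:}Y_m|Y_1\dots Y_{m-1})$. By concavity and subadditivity, the entropy of the averaged bath state has fallen by at most $\ln2+\sum_mI_m$. Since the Gibbs state minimizes the free energy, the bath has lost an energy of at most $T(\ln2+\sum_mI_m)$.

We show next that every single readout obeys
\begin{equation}
I(s{:}Y)-(1-\epsilon)H(Y)\le\Psi(\epsilon,k),
\label{eq:single}
\end{equation}
where $H$ is the Shannon entropy. Averaging over histories, summing with the chain rule for $H(Y_1\dots Y_n)$, and dividing by $n\to\infty$ then proves Eq.~\eqref{eq:main}.

\subsection{Reduction to two outcomes}

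For two outcomes, put $p=p_+$, $d=\Pr(1|+)$ and $f=\Pr(1|-)$. The left side of Eq.~\eqref{eq:single} is then the bracket in Eq.~\eqref{eq:Psi}. Since $I=h(p)-H(s|Y)$, it suffices to replace an arbitrary readout by a two-outcome one that has the same $p$, obeys Eq.~\eqref{eq:strength}, and increases neither $H(Y)$ nor $H(s|Y)$. Without the condition on $H(Y)$, this is Levitin's accessible-information problem~\cite{Levitin}.

Let $c$ be the left side of Eq.~\eqref{eq:strength}. We may assume $0<p<1$ and $c<1$, since otherwise $I=0$. With $\pi_y=\Pr(+|y)$, define the unit vectors
\begin{equation}
\mathbf n_y=(x_y,z_y)=\bigl(2\sqrt{\pi_y(1-\pi_y)},\,2\pi_y-1\bigr).
\end{equation}
Their mean $\mathbf m=\sum_yq_y\mathbf n_y=(x,2p-1)$ has $x=2c\sqrt{p(1-p)}$ and lies inside the unit circle. Moreover $H(s|Y)=\sum_yq_y\mathcal E(x_y)$, where
\begin{equation}
\mathcal E(u)=h\Bigl(\tfrac12-\tfrac12\sqrt{1-u^2}\Bigr).
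\end{equation}
This function is even, and it is increasing and convex on $[0,1]$~\cite{Wootters}. It is therefore convex on $[-1,1]$.

Conversely, any chord through $\mathbf m$ expresses $\mathbf m$ as an average of two unit vectors. Their weights and second components define a two-outcome readout with the same $p$. Its coefficient in Eq.~\eqref{eq:strength} is at least $c$, because the mean modulus of the first components is at least $x$. The vertical chord gives $H(s|Y)=\mathcal E(x)$, which by convexity is no larger than the original value.

If all $q_y\le1/2$, then $H(Y)\ge\ln2$ and the vertical chord suffices. Otherwise one outcome, say $y=0$, has weight $1-w>1/2$. Then $H(Y)\ge h(w)$ and, by convexity, $H(s|Y)\ge F(x_0)$, where
\begin{equation}
F(u)=(1-w)\mathcal E(u)+w\,\mathcal E\Bigl(\frac{x-(1-w)u}{w}\Bigr).
\end{equation}
The function $F$ is convex and is smallest at $u=x$.

Move a unit vector $\mathbf n$ along the circle from $\mathbf n_0$, so that its first component approaches $x$ monotonically. Then $F$ does not increase. The vector $\mathbf n'=[\mathbf m-(1-w)\mathbf n]/w$ starts in the closed unit disc. If it touches the circle, $\mathbf n$ and $\mathbf n'$ span a chord with weights $1-w$ and $w$, and this chord suffices. If not, both vectors end on the vertical chord, with $\mathbf n'$ between $\mathbf m$ and the end opposite to $\mathbf n$. That end then has weight at most $w$, so the vertical chord suffices. This proves Eq.~\eqref{eq:single}.

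\subsection{Attainability}

Take any admissible $(p,d,f)$. Reduce the coupling until the overlap of the pure pointer states equals $\sqrt{df}+\sqrt{(1-d)(1-f)}$. Up to phases, they then have components $(\sqrt{1-d},\sqrt d)$ and $(\sqrt{1-f},\sqrt f)$ in some orthonormal basis of their span. Measure in this basis. The cavity is left in a known pure state and can be restored unitarily.

After the outcome $y$, set $B$ to the value, of either sign, at which the population $\pi_y$ is thermal. Then change it slowly, in weak contact with the bath, until the population is $p$. Populations 0 and 1 are understood as limits. The heat absorbed tends to $T[h(p)-h(\pi_y)]$, so that $Q_H=TI$ and $S_M=h(q)$.

Alternating such cycles produces convex combinations. Recording extra random bits increases $S_M$, and dissipating work into the bath lowers $Q_H$. The closure of the resulting set is convex. It is determined by $S_M\ge0$ and by the maxima of $Q_H/T-\sigma S_M$ for $\sigma\ge0$. These equal $\Psi(1-\sigma,k)$ for $\sigma\le1$, and vanish for $\sigma\ge1$ because $I\le H(Y)$. The set is therefore exactly the one defined by Eq.~\eqref{eq:main}.

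\section{Derivation of the closed forms}
\label{app:closed}

We take $\epsilon>0$ and use the elementary identity
\begin{equation}
\max_q[\epsilon h(q)-qL]=\epsilon\ln(1+e^{-L/\epsilon}),
\label{eq:legendre}
\end{equation}
where the maximum lies at $q=1/(1+e^{L/\epsilon})$.

\subsection{Two-sided bound}

Let $J=\epsilon h(q)-H(Y|s)$ be the bracket in Eq.~\eqref{eq:Psi}. For $f=0$ and $d=k$, we have $J=\epsilon h(q)-q\Lambda(k)$ with $0\le q\le k$. The maximizer in Eq.~\eqref{eq:legendre} is at most $\kappa\le k$, so $\Psi\ge\epsilon\ln(1+\kappa^{1/\epsilon})$.

For the upper bound, relabel outcomes and states so that $q\le1/2$ and $d\ge f$. Put $R_\pm=\sqrt{d(1-f)}\pm\sqrt{f(1-d)}$. The constraint reads $R_-^2\le k$, and $d-f=R_+R_-$. Direct expansion gives
\begin{align}
q(1-q)={}&p(1-p)R_+^2\nonumber\\
&+\bigl[p\sqrt{d(1-d)}-(1-p)\sqrt{f(1-f)}\bigr]^2.
\end{align}
This implies the familiar bound on the correlation across a binary channel,
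\begin{equation}
V\equiv p(1-p)(d-f)^2\le k\,q(1-q).
\end{equation}

Let $q_0=k/(1+k)$, and suppose first that $q\le q_0$. We have $H(Y|s)=pd\,\Lambda(d)+(1-p)f\Lambda(f)$. With the weights $pd/q$ and $(1-p)f/q$, the mean of $d$ and $f$ is $q+V/q$, which is at most $u=k+q(1-k)$. The lower bound in Eq.~\eqref{eq:Lambda} is convex and decreasing. Using also $\ln(u/k)\le q(1-k)/k$, we find
\begin{align}
\frac{H(Y|s)}{q}&\ge1-u-\ln u\nonumber\\
&\ge\ln\frac1k+(1-k)\Bigl(1-q-\frac qk\Bigr)\ge\ln\frac1k.
\end{align}

Suppose next that $q_0<q\le1/2$. By Jensen's inequality,
\begin{equation}
I\le\ln\Bigl[1+\frac{V}{q(1-q)}\Bigr]\le\ln(1+k)=h(q_0)-q_0\ln\frac1k,
\end{equation}
and $J=I-(1-\epsilon)h(q)\le I-(1-\epsilon)h(q_0)$. In both cases, with $\tilde q=\min(q,q_0)$,
\begin{equation}
J\le\epsilon h(\tilde q)-\tilde q\ln(1/k)\le\epsilon\ln(1+k^{1/\epsilon}).
\label{eq:J}
\end{equation}
Taking $\epsilon=\eta_C$ proves Eq.~\eqref{eq:closed}.

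\subsection{Weak readout and near-Carnot operation}

At a maximizer $J>0$, so Eqs.~\eqref{eq:Lambda} and \eqref{eq:J} give $\tilde q<ek^{1/\epsilon}$. If $ek^{1/\epsilon}\le q_0$, it follows that $f\le q<ek^{1/\epsilon}$. The constraint $R_-\le\sqrt k$ implies $\sqrt d\le\sqrt k+\sqrt f$, as one sees by writing $\sqrt d$ and $\sqrt f$ as sines. Hence
\begin{equation}
f\le d\le k'\equiv k\Bigl(1+\sqrt{ek^{1/\epsilon-1}}\Bigr)^2.
\end{equation}
If also $k'<1$, then $H(Y|s)\ge q\Lambda(k')$, and therefore
\begin{equation}
\Psi(\epsilon,k)\le\epsilon\,e^{-\Lambda(k')/\epsilon}.
\label{eq:refined}
\end{equation}

Since $|\Lambda'(u)|\le1/[u(1-u)]$, we have $\Lambda(k)-\Lambda(k')\le\ln(k'/k)/(1-k')$. Consider either $k\to0$ with $\epsilon$ tending to a point of $(0,1)$, or $\epsilon\to0$ at fixed $k<1$. In both limits the two conditions above eventually hold, and this difference is $o(\epsilon)$. Together with the lower bound, this gives
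\begin{equation}
\Psi(\epsilon,k)\simeq\epsilon\,\kappa^{1/\epsilon}.
\label{eq:Psiasym}
\end{equation}
Equation~\eqref{eq:asym1} follows because $\kappa\simeq k/e$ as $k\to0$.

For Eq.~\eqref{eq:asym2}, choose $1/\epsilon=\nu-1/\Lambda(k)$ in Eq.~\eqref{eq:front}. This is eventually admissible in both limits. Then $\epsilon/(\nu\epsilon-1)=\Lambda(k)$ and $\kappa^{1/\epsilon}=e\kappa^\nu$, so Eq.~\eqref{eq:Psiasym} gives the upper estimate. For the lower one, take $f=0$ and $d=k$, and fix $q<k$ by $\Lambda(q)=\nu\Lambda(k)$. This engine has efficiency $\eta$ and $Q_H=Tq(\nu-1)\Lambda(k)$. By Eq.~\eqref{eq:Lambda}, $q\simeq e\kappa^\nu$, which completes the proof.

\subsection{The finite-time Otto cycle}
\label{app:otto}

In Eq.~\eqref{eq:perf}, choosing $B_H>0$ is equivalent to choosing $q<\bar k/2$, through $2B_H/T=\ln(\bar k/q-1)$. Any $B_L<B_H$ may be used. By Eq.~\eqref{eq:Lambda},
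\begin{equation}
\frac{\Wn}{Tq}\ge\ln\frac{\bar k}{q}+\ln\Bigl(1-\frac q{\bar k}\Bigr)-(1-\eta_C)\ln\frac eq.
\end{equation}
For $q=(\bar k/e)^{1/\eta_C}$, the right side equals $\eta_C+\ln(1-q/\bar k)$. Moreover,
\begin{equation}
-\ln\Bigl(1-\frac q{\bar k}\Bigr)\le\frac{\bar k^{1/\eta_C-1}}{e^{1/\eta_C}-1}\le\frac{\eta_C\,\bar k^{1/\eta_C-1}}{e-1},
\end{equation}
where we used $-\ln(1-u)\le u/(1-u)$ and $e^u-1\ge(e-1)u$ for $u\ge1$. This proves Eq.~\eqref{eq:ottolow}.

The cycle has efficiency $\eta$ when $\ln(\bar k/q-1)-(1-1/\nu)\Lambda(q)=0$. Put $q=e^{1+u}(\bar k/e)^\nu$. As $k\to0$, the left side tends to $-u/\nu$, uniformly for bounded $u$, so it has a root $u\to0$. At this root, $2B_H/T\simeq(\nu-1)\Lambda(k)$ and $q\simeq e\kappa^\nu$. Hence $\Wn=2\eta B_Hq$ agrees with Eq.~\eqref{eq:asym2}.

\section{Coupling left on throughout the cycle}
\label{app:on}

Let the cavity start in a coherent state $\ket{\psi}$ and be measured in an orthonormal basis $\{\ket{y}\}$. Mixtures need no separate treatment, since both $H(Y)$ and $\sum_yq_yS(\hat\rho_y)$ are concave in the cavity state. One cycle acts on the qubits and the bath through operators $\hat M_y=\bra{y}\hat U\ket{\psi}$.

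The first inequality in Eq.~\eqref{eq:reduction} holds with $\hat E_y=\hat M_y^\dagger\hat M_y$. Since $q_y\hat\varrho_y\le\Vert\hat M_y\Vert^2\hat\rho$, operator monotonicity of the logarithm gives $D(\hat\varrho_y\Vert\hat\rho)\le\ln(\Vert\hat M_y\Vert^2/q_y)$. With $\epsilon=\eta_C<1$, Jensen's inequality then gives
\begin{equation}
S(\hat\rho)-\sum_yq_yS(\hat\rho_y)-(1-\epsilon)H(Y)\le\epsilon\ln\Sigma,
\end{equation}
where $\Sigma=\sum_y\Vert\hat M_y\Vert^{2/\epsilon}$. Summing over cycles as in Appendix~\ref{app:boundary} yields $\Wn\le(T-T_M)\sup\ln\Sigma$.

Absorb the freely evolving mean of $\hat X$ into $B(t)$ and pass to the interaction picture. Then $\hat M_y=c_y+\hat N_y$, where the numbers $c_y$ obey $\sum_y|c_y|^2=1$. By Wick's theorem, a product of $n$ centered quadratures applied to $\ket{\psi}$ has squared norm at most $(2n-1)!!$. Since $\Vert\sz(t)\Vert=1$, Minkowski's inequality applied to the Dyson series gives
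\begin{equation}
\Bigl(\sum_y\Vert\hat N_y\Vert^2\Bigr)^{1/2}\le\vartheta\equiv\sum_{n\ge1}\frac{\sqrt{(2n-1)!!}}{n!}(gt_c)^n\simeq gt_c.
\end{equation}

Only the case $\Sigma>1$ matters. Let $c_0$ have the largest modulus, and put $\chi=(1-|c_0|^2)^{1/2}$ and $\zeta=\max(\chi-\vartheta,0)$. The estimate $\Sigma\le(|c_0|+\vartheta)^{2/\epsilon-2}(1+\vartheta)^2$ forces $\chi\to0$ as $g\to0$. Completeness and the triangle inequality give $\Vert\hat M_0\Vert^2\le1-\zeta^2$ and $\sum_{y\ne0}\Vert\hat M_y\Vert^2\le(\zeta+2\vartheta)^2$. Hence
\begin{equation}
1<\Sigma\le1-\zeta^2+(\zeta+2\vartheta)^{2/\epsilon}.
\end{equation}
This requires $\zeta<(\zeta+2\vartheta)^{1/\epsilon}$, so $\zeta=o(\vartheta)$. Thus $\Sigma\le1+(2\vartheta)^{2/\epsilon}[1+o(1)]$, uniformly over protocols, which proves Eq.~\eqref{eq:on}.

\section{Cost of squeezing and measurement}
\label{app:cost}

A projective measurement, followed by an ideal reset of its register at temperature $T_M$, costs the energy change of the measured system plus $T_M$ times the Shannon entropy of the outcomes~\cite{ANR}. The first term vanishes for our cold stroke, leaving $T_Mh(q)$. For a given projective measurement, this charge is at least the information-gain estimate used in Ref.~\cite{RB}. Records can be stored and erased in parallel, so erasure need not lengthen the cycle. A perfectly projective measurement remains a limiting idealization~\cite{Guryanova}.

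The preparation of $\ket{\xi}$, which costs $\omega\sinh^2r$, is needed only once. The static term in $\hat H_c$ does no work, and all later energy exchanges with the cavity are contained in $W_2$ and $W_3$. Technical losses in a pump that implements $\hat H_c$ lie outside the model.

One may also give up recovering the cavity energy. Suppose that an energy $E_c$ is lost at each click, for instance $E_c=\Omega|\delta|^2/k+\omega\sinh^2r$ if the squeezing is charged again as well. Then $\Wn$ decreases by $qE_c$. The derivation of Eq.~\eqref{eq:ottolow}, with $q=(\bar ke^{-E_c/T}/e)^{1/\eta_C}$, shows that it still holds with $\bar k$ replaced by $\bar ke^{-E_c/T}$. The limiting gain in maximum power over lossless unsqueezed engines is then at least $(Ge^{-E_c/T})^{1/\eta_C}$, which exceeds one whenever $E_c<T\ln G$.

\begin{thebibliography}{99}
\bibitem{Vinjanampathy} S. Vinjanampathy and J. Anders, Contemp. Phys. \textbf{57}, 545 (2016).
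\bibitem{Rossnagel} J. Ro{\ss}nagel, O. Abah, F. Schmidt-Kaler, K. Singer, and E. Lutz, Phys. Rev. Lett. \textbf{112}, 030602 (2014).
\bibitem{Klaers} J. Klaers, S. Faelt, A. Imamoglu, and E. Togan, Phys. Rev. X \textbf{7}, 031044 (2017).
\bibitem{Niedenzu} W. Niedenzu, D. Gelbwaser-Klimovsky, A. G. Kofman, and G. Kurizki, New J. Phys. \textbf{18}, 083012 (2016).
\bibitem{Review} \textit{Quantum thermodynamics and its applications in quantum energy devices}, arXiv:2612.38676.
\bibitem{RB} S. R. Rathnakaran and A. Biswas, \textit{Squeezing-Fueled Quantum Otto Engine via Measurement-Induced Cooling: The Two-Qubit Quantum Rabi Model}, arXiv:2608.02521.
\bibitem{Grimaudo} R. Grimaudo \textit{et al.}, Phys. Rev. Lett. \textbf{130}, 043602 (2023).
\bibitem{Sagawa} T. Sagawa and M. Ueda, Phys. Rev. Lett. \textbf{100}, 080403 (2008).
\bibitem{Seah} S. Seah, S. Nimmrichter, and V. Scarani, Phys. Rev. Lett. \textbf{124}, 100603 (2020).
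\bibitem{KN} H. Kirchberg and A. Nitzan, arXiv:2505.00686.
\bibitem{Hagman} R. Hagman, J. Berx, J. Splettstoesser, and H. Kirchberg, arXiv:2507.00712.
\bibitem{Berx} J. Berx, T. Olander, and H. Kirchberg, arXiv:2607.14973.
\bibitem{Zhou} T.-J. Zhou, Y.-H. Ma, and C. P. Sun, arXiv:2303.14619.
\bibitem{Still} S. Still and D. Daimer, arXiv:2103.15803; see also S. Still, Phys. Rev. Lett. \textbf{124}, 050601 (2020).
\bibitem{Xiao} Y. Xiao and J. Wang, arXiv:2609.22821.
\bibitem{Liu} Y. Liu, R. Honma, R. Bao, and T. Van Vu, arXiv:2611.08564.
\bibitem{Didier} N. Didier, J. Bourassa, and A. Blais, Phys. Rev. Lett. \textbf{115}, 203601 (2015).
\bibitem{Leroux} C. Leroux, L. C. G. Govia, and A. A. Clerk, Phys. Rev. Lett. \textbf{120}, 093602 (2018); W. Qin \textit{et al.}, \textit{ibid.} \textbf{120}, 093601 (2018).
\bibitem{Kennedy} R. S. Kennedy, MIT Res. Lab. Electron. Q. Prog. Rep. \textbf{108}, 219 (1973).
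\bibitem{Oi} D. K. L. Oi, V. Poto\v{c}ek, and J. Jeffers, Phys. Rev. Lett. \textbf{110}, 210504 (2013).
\bibitem{AA} J. Anandan and Y. Aharonov, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\bibitem{Levitin} L. B. Levitin, in \textit{Quantum Communications and Measurement}, edited by V. P. Belavkin, O. Hirota, and R. L. Hudson (Plenum, New York, 1995).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{ANR} K. Abdelkhalek, Y. Nakata, and D. Reeb, arXiv:1609.06981.
\bibitem{Guryanova} Y. Guryanova, N. Friis, and M. Huber, Quantum \textbf{4}, 222 (2020).
\end{thebibliography}

\end{document}
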